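\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\bff}{{\boldsymbol f}}
\newcommand{\bfx}{{\boldsymbol x}}
\newcommand{\bfy}{{\boldsymbol y}}
\newcommand{\bft}{{\boldsymbol t}}
\newcommand{\bfw}{{\boldsymbol w}}
\newcommand{\bxi}{{\boldsymbol \xi}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\p}{\partial}
\newcommand{\mI}[1]{{\mathcal J}(\bff^{#1})}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}
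\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The Bernstein--Sato criterion for multiplier ideals]
{A short proof of the Bernstein--Sato criterion\\ for multiplier ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The algorithms of Shibuta and of Berkesch--Leykin for multiplier ideals rest on a membership criterion in terms of the roots of $m$-generalized Bernstein--Sato polynomials. We prove this criterion, for an arbitrary polynomial ideal and in its full range, from resolution of singularities, Serre vanishing, and integration by parts. The proof quotes no theorem about $D$-modules, and it shows along the way that the polynomials exist and have rational roots. It also yields the membership test of Budur--Musta\c{t}\u{a}--Saito and the formulas from which the algorithms obtain generators.
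\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Multiplier ideals measure singularities through an integrability condition, which by itself offers no way to compute them. Let $X=\cc^n$ have coordinate ring $R=\cc[\bfx]$, and let $\bff=f_1,\dots,f_r$ be nonzero polynomials that generate an ideal $\fa$. We assume that $\fa\ne R$, since the unit ideal is a trivial case. Put $|\bff|^2=\sum_j|f_j|^2$. The \emph{multiplier ideal} of $\bff$ with real coefficient $c\ge0$ is
\[
\mI{c}=\{\,g\in R \mid |g|^2|\bff|^{-2c}\text{ is locally integrable}\,\}.
\]
The positive numbers at which this decreasing family of ideals changes are the \emph{jumping coefficients}. The first of them is the \emph{log canonical threshold} $\lct(\bff)$.

Shibuta \cite{Sh} found an algorithm for $\mI{c}$ that uses Gr\"obner bases in the Weyl algebra, and Berkesch and Leykin \cite{BL} simplified it. Both algorithms depend on the following theorem about Shibuta's \emph{$m$-generalized Bernstein--Sato polynomials} $b^{(m)}_{\bff,g}$, whose definition we recall in Section~\ref{sec:defs}. It is \cite[Theorem~4.3]{Sh} and \cite[Theorem~5.7]{BL}.

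\begin{theorem}\label{thm:main}
Let $m$ be a positive integer and $g\in R$. The polynomial $b^{(m)}_{\bff,g}(s)$ is nonzero, and its roots are negative rational numbers. For $0\le c<m+\lct(\bff)$,
\[
g\in\mI{c}\iff\text{every root of $b^{(m)}_{\bff,g}(-s)$ is greater than $c$.}
\]
\end{theorem}

The proofs in \cite{Sh,BL} deduce this from the theorem of Budur, Musta\c{t}\u{a}, and Saito \cite{BS,BMS} that compares multiplier ideals with the $V$-filtration of Kashiwara and Malgrange \cite{Ka2,Ma}. That comparison was first obtained from the theory of mixed Hodge modules. For $r=1$, Dirks and Musta\c{t}\u{a} \cite{DM} proved it without Hodge theory, by the method of Kashiwara \cite{Ka} and Lichtin \cite{Li}. They push a $D$-module forward from a log resolution, estimate the characteristic variety of the result, and use the holonomicity of a quotient. Lee \cite{Lee} recently extended the resulting estimate for roots to $r>1$ and to resolutions by orbifolds. In place of holonomicity, Lee uses good filtrations and a coherence theorem for direct images over the rings attached to the $V$-filtration. For the related compatibility of the $V$-filtration with proper direct images, see \cite{CDM}.

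In this paper we prove Theorem~\ref{thm:main} without the existence of $b$-functions or $V$-filtrations, and without any finiteness theorem over a noncommutative ring. To each divisor $G$ supported on the boundary of a log resolution we attach a vector space $W_G$, on which an Euler operator $\sigma$ acts. For a first choice of $G$, this space contains the multiplier ideal. Each increase of one coefficient of $G$ costs one explicit linear factor in $\sigma$. After enough increases in a suitable direction, Serre vanishing places $W_G$ inside the right side of the Bernstein--Sato equation. The product of the factors is then a multiple of the $b$-function, which gives one implication. The other is a single integration by parts. The argument is the same for all $r$ and $m$.

The closest earlier works are \cite{DM} and \cite{Lee}, and several of our ingredients are borrowed. The plan of transferring a functional equation from a resolution is Kashiwara's, and the use of top forms for this purpose is Lichtin's. Our complexes are a logarithmic version of those that compute direct images of $D$-modules. For $r=1$, related complexes are used to study nearby cycles in \cite{CM}. The homotopy in Lemma~\ref{lem:step} is the classical one for logarithmic connections \cite{De}, \cite[\S2]{EV}. The function $\sum_j y_jf_j$ was applied to $b$-functions of ideals by Musta\c{t}\u{a} \cite{Mu}. Finally, Section~\ref{sec:integral} adapts to ideals an argument that goes back to Bernstein \cite{Be} and was developed in \cite{Ko,ELSV,DM}. The simplification comes from letting $G$ vary freely, instead of moving it only by multiples of the divisor of $\fa$. This is what allows Serre vanishing to replace the $D$-module theory.

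\subsection*{Outline}
Section~\ref{sec:defs} contains the definitions and the results that we quote. We construct functional equations in Section~\ref{sec:equations}, and in Section~\ref{sec:integral} we find a root that they must have. Section~\ref{sec:mult} combines these to prove Theorem~\ref{thm:main} and derives the consequences used in the algorithms. Examples appear in Section~\ref{sec:examples}.

\section{Bernstein--Sato polynomials of ideals}\label{sec:defs}

\subsection{Definitions}
Let $D_Y=\cc\langle\bfx,\bft,\p_\bfx,\p_\bft\rangle$ be the Weyl algebra of $Y=X\times\cc^r$, and set $\sigma=-\sum_j\p_{t_j}t_j$. Grade $D_Y$ by giving $t_j$ degree $1$, $\p_{t_j}$ degree $-1$, and the other generators degree $0$. Write $D_0$ for the part of degree $0$, and $V^mD_Y$ for the sum of the parts of degree at least $m$. For homogeneous $P$ we have $[\sigma,P]=-(\deg P)P$, so $\sigma$ is central in $D_0$.

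The $D_Y$-module $M_\bff$ attached to the graph of $\bff$ is free over $R[\p_\bft]$ on one generator $\delta$, with
\[
t_j\delta=f_j\delta,\qquad
\p_{x_i}\delta=-\sum_j\frac{\p f_j}{\p x_i}\,\p_{t_j}\delta .
\]
We write $y_j=-\p_{t_j}$ and denote $\delta$ by the symbol $e^h$, where $h=\sum_j y_jf_j$. Then
\[
M_\bff=R[\bfy]e^h,\qquad t_j=\frac{\p}{\p y_j},\qquad
\sigma=\sum_j y_j\frac{\p}{\p y_j},
\]
and derivatives in $\bfx$ and $\bfy$ obey the rules of calculus. In particular,
\begin{equation}\label{eq:sigma}
\sigma(v\bfy^\nu e^h)=(|\nu|+h)\,v\bfy^\nu e^h\qquad(v\in R).
\end{equation}

For an ideal $\fb\subseteq R$, put $U(\fb)=D_0\fb\delta$. The algebra $D_Y$ is spanned by the operators $\p_\bfx^\beta v\,\p_\bft^\nu\bft^\mu$ with $v\in R$, and $\bft^\mu g\delta=\bff^\mu g\delta$ for $g\in R$. Therefore
\begin{equation}\label{eq:U}
U(\fb)=\sum_{\beta,\nu}\p_\bfx^\beta\bigl(\fb\,\fa^{|\nu|}\bfy^\nu e^h\bigr),
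\qquad
(V^mD_Y)g\delta=U(g\fa^m)\quad(m\ge0).
\end{equation}

The polynomial $b^{(m)}_{\bff,g}$ is the monic generator of the ideal of all $b\in\cc[s]$ such that
\begin{equation}\label{eq:def}
b(\sigma)g\delta\in(V^mD_Y)\delta=U(\fa^m).
\end{equation}
We do not assume in advance that this ideal is nonzero. In \cite[Definition~5.1]{BL}, one asks that $b(\sigma)$ map all of $(V^0D_Y)g\delta$ into $(V^mD_Y)\delta$. This is the same condition, because $(V^0D_Y)g\delta=D_0g\delta$ and $\sigma$ is central in $D_0$. The polynomial $b_{\bff,g}$ of \cite{BMS} is defined in the same way, with $(V^1D_Y)g\delta=U(g\fa)$ on the right side of \eqref{eq:def}.

\subsection{Log resolutions}\label{subsec:res}
Apart from the formal properties of sheaf cohomology, we quote three results.

The first is Hironaka's theorem \cite[\S9.1]{La}, applied to the ideal $p\fa$ for a nonzero $p\in R$. It provides a smooth variety $Z$, a projective birational morphism $\pi\colon Z\to X$, and a reduced simple normal crossing divisor $E=\sum_iE_i$ on $Z$, such that
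\[
\fa\cO_Z=\cO_Z(-F),\qquad F=\sum_ia_iE_i,\quad a_i\ge0,
\]
and such that $E$ contains the exceptional divisors and the support of $\dv_Z(p)$. We identify rational functions and forms on $X$ with those on $Z$, and we write $d\bfx=dx_1\wedge\dots\wedge dx_n$.

The second is the description of $\mI{c}$ obtained by changing variables along $\pi$ \cite[\S9.3.D]{La}:
\begin{equation}\label{eq:mult}
g\in\mI{c}\iff \ord_{E_i}(g\,d\bfx)+1>ca_i\quad\text{for all }i.
\end{equation}
For $g\neq0$, this says that $g\in\mI{c}$ if and only if $c$ is less than
\[
\lambda(g)=\min_{a_i>0}\frac{\ord_{E_i}(g\,d\bfx)+1}{a_i}.
\]
Thus the jumping coefficients are the numbers $\lambda(g)$, and $\lct(\bff)=\lambda(1)$. It also follows that
\begin{equation}\label{eq:shift}
g\fa^m\subseteq\mI{c}\qquad\text{for }0\le c<m+\lambda(g).
\end{equation}

The third is Serre vanishing \cite[Proposition~III.5.3]{Ha}. If $T$ is a projective scheme over a noetherian ring, $\mathcal L$ is an ample line bundle on $T$, and $\mathcal F$ is a coherent sheaf, then $H^q(T,\mathcal F\otimes\mathcal L^{\ell})=0$ for all $q>0$ and all large $\ell$.

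We will apply it using an effective divisor $H$, supported on $E$, for which $-H$ is ample. To find $H$, choose an effective very ample divisor $A$ on $Z$ with no exceptional component, and let $u\in R$ be an equation of $\pi_*A$. Then $H=\dv_Z(u)-A$ is effective and exceptional, and $-H$ is linearly equivalent to $A$.

\section{Functional equations via logarithmic forms}\label{sec:equations}

This section proves the following statement.

\begin{proposition}\label{prop:exist}
Let $p\in R$ be nonzero and let $c\ge0$. There is a nonzero $b\in\bQ[s]$, whose roots are all rational and less than $-c$, such that
\[
b(\sigma)g\delta\in U(pR)\qquad\text{for every }g\in\mI{c}.
\]
\end{proposition}

Fix $Z$, $E$, $F$, and $H$ for this $p$, as in Section~\ref{subsec:res}. All sheaves are taken in the Zariski topology.

\subsection{The spaces $W_G$}
Introduce variables $\bxi=\xi_1,\dots,\xi_n$, which will record derivatives in $\bfx$, and put $\Phi=h+\bxi\cdot\bfx$. With $L=\cc(\bfx)$, consider the complex of rational forms
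\[
\Lambda^\bullet=\Omega^\bullet_{L/\cc}[\bfy,\bxi]\,e^\Phi,
\qquad
d(\omega e^\Phi)=(d\omega+d\Phi\wedge\omega)e^\Phi,
\]
where $d$ treats $\bfy$ and $\bxi$ as constants. The operator $\sigma=\sum_jy_j\,\p/\p y_j$ acts on $\Lambda^\bullet$ as in \eqref{eq:sigma}, and it commutes with $d$. Define a linear map $\rho\colon\Lambda^n\to L[\bfy]e^h$ by
\[
\rho\bigl(\bxi^\beta e^{\bxi\cdot\bfx}\,u\,d\bfx\bigr)=(-\p_\bfx)^\beta u
\qquad(u\in L[\bfy]e^h).
\]
This map commutes with $\sigma$. It also kills $d\Lambda^{n-1}$, which is spanned by the forms $\bxi^\beta e^{\bxi\cdot\bfx}(\xi_iu+\p_{x_i}u)\,d\bfx$.

Let $\cA$ be the $\cO_Z$-algebra generated by $\bxi$ and the products $y_jf_{j'}$, so that
\[
\cA=\bigoplus_{\nu,\beta}\cO_Z(-|\nu|F)\,\bfy^\nu\bxi^\beta.
\]
For an integral divisor $G$ supported on $E$, write $\Omega^q_G=\Omega^q_Z(\log E)(-G)$, and set
\[
\cK^q_G=\Omega^q_G\otimes\cA\,e^\Phi
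=\bigoplus_{\nu,\beta}\Omega^q_{G+|\nu|F}\,\bfy^\nu\bxi^\beta e^\Phi .
\]
Each $\Omega^\bullet_G$ is closed under the exterior derivative. In particular $df_j$ is a section of $\Omega^1_F$, so $d\Phi$ is a section of $\Omega^1_Z(\log E)\otimes\cA$. Hence $\cK^\bullet_G$ is a subcomplex of the constant complex $\Lambda^\bullet$ on $Z$. It is stable under $\sigma$, since $h$ is a section of $\cA$.

Now $\rho$ is a morphism of complexes from $\cK^\bullet_G$ to the constant sheaf $L[\bfy]e^h$, placed in degree $n$. Passing to hypercohomology, we define
\[
W_G=\operatorname{image}\bigl(\bH^n(Z,\cK^\bullet_G)\longrightarrow L[\bfy]e^h\bigr).
\]
Every global section of the top term $\cK^n_G$ gives a hypercohomology class, so
\begin{equation}\label{eq:sections}
\rho\bigl(H^0(Z,\cK^n_G)\bigr)\subseteq W_G .
\end{equation}
Equality holds if none of the sheaves $\cK^q_G$ has higher cohomology, because the complex of global sections then computes the hypercohomology.

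\subsection{Increasing the divisor}
The first lemma gives the cost of increasing one coefficient of $G$.

\begin{lemma}\label{lem:step}
If $E_i$ has coefficient $k$ in $G$, then $(a_i\sigma+k)W_G\subseteq W_{G+E_i}$.
\end{lemma}

\begin{proof}
Let $\cQ^\bullet=\cK^\bullet_G/\cK^\bullet_{G+E_i}$. The sequence
\[
\bH^n(Z,\cK^\bullet_{G+E_i})\longrightarrow\bH^n(Z,\cK^\bullet_G)\longrightarrow\bH^n(Z,\cQ^\bullet)
\]
is exact and compatible with $\sigma$. It therefore suffices to show that $a_i\sigma+k$ is homotopic to zero on $\cQ^\bullet$.

The complex $\cQ^\bullet$ is supported on $E_i$. Near a point of $E_i$, choose algebraic coordinates $z_1,\dots,z_n$ in which $E$ is a union of coordinate hyperplanes and $E_i=\{z_1=0\}$. There $\cK^\bullet_{G+E_i}=z_1\cK^\bullet_G$. Contraction $\iota$ with the vector field $\tau=z_1\,\p/\p z_1$ preserves $\cK^\bullet_G$ and $z_1\cK^\bullet_G$. Modulo $z_1$, the value of a logarithmic $1$-form on $\tau$ is its residue along $E_i$. So a change of coordinates alters $\tau$ by $z_1$ times a logarithmic vector field, and $\iota$ is defined globally on $\cQ^\bullet$.

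Let $G'$ be any divisor supported on $E$, with coefficient $k'$ along $E_i$. The Lie derivative $\Lie_\tau$ kills the standard basis of logarithmic forms, multiplies the monomial equation of $G'$ by $k'$, and maps $\cO_Z$ into $z_1\cO_Z$. Hence
\begin{equation}\label{eq:lie}
(\Lie_\tau-k')\,\Omega^q_{G'}\subseteq z_1\Omega^q_{G'} .
\end{equation}
Applied to the $f_j$ with $G'=F$, and to $x_1,\dots,x_n$ with $G'=0$, this shows that $\tau(\Phi)-a_ih$ is a section of $z_1\cA$.

Now let $\eta=\omega\,\bfy^\nu\bxi^\beta e^\Phi$, where $\omega$ is a local section of $\Omega^q_{G+|\nu|F}$. By Cartan's formula and \eqref{eq:lie}, we have modulo $z_1\cK^q_G$
\begin{align*}
(d\iota+\iota d)\eta
&=\bigl(\Lie_\tau\omega+\tau(\Phi)\omega\bigr)\bfy^\nu\bxi^\beta e^\Phi\\
&\equiv(k+a_i|\nu|+a_ih)\eta=(a_i\sigma+k)\eta .
\end{align*}
Thus $\iota$ is the required homotopy.
\end{proof}

The second lemma says where to stop.

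\begin{lemma}\label{lem:end}
If $G\ge E+\dv_Z(p)$, then $W_{G+\ell H}\subseteq U(pR)$ for all large $\ell$.
\end{lemma}

\begin{proof}
Take $r^2$ variables $\bfw=(w_{jj'})$, and let $\cN$ be the kernel of the surjection $\cO_Z[\bfw,\bxi]\to\cA$ that sends $w_{jj'}$ to $y_jf_{j'}$. Both $\cA$ and $\cN$ are coherent sheaves on $T=Z\times\Spec\cc[\bfw,\bxi]$. This scheme is projective over $R[\bfw,\bxi]$, and the pullback of $-H$ to $T$ is ample. Since $T\to Z$ is affine, cohomology may be computed on either space. By Serre vanishing, for $G'=G+\ell H$ with $\ell$ large, the sheaves
\[
\cK^0_{G'},\ \dots,\ \cK^n_{G'}\qquad\text{and}\qquad\Omega^n_{G'}\otimes\cN
\]
have no higher cohomology. Consequently $W_{G'}=\rho(H^0(Z,\cK^n_{G'}))$, and the map
\[
H^0(Z,\Omega^n_{G'})[\bfw,\bxi]\longrightarrow H^0(Z,\cK^n_{G'})
\]
is surjective.

Suppose that $v\,d\bfx$ is a global section of $\Omega^n_{G'}=\Omega^n_Z(E-G')$. Then $(v/p)\,d\bfx$ is regular on $Z$. As $\pi$ is an isomorphism outside a subset of codimension at least two in $X$, we get $v\in pR$. It follows that $W_{G'}$ is spanned by elements of the form
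\[
\rho\bigl(v\bff^\mu\bfy^\nu\bxi^\beta e^\Phi d\bfx\bigr)
=(-\p_\bfx)^\beta\bigl(v\bff^\mu\bfy^\nu e^h\bigr),
\qquad v\in pR,\quad|\mu|=|\nu|.
\]
These belong to $U(pR)$ by \eqref{eq:U}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Put $k_i=\lfloor ca_i\rfloor+1$ and $G=\sum_ik_iE_i$. If $g\in\mI{c}$, then $g\,d\bfx$ is a global section of $\Omega^n_G$ by \eqref{eq:mult}. So $g\delta=\rho(ge^\Phi d\bfx)$ lies in $W_G$ by \eqref{eq:sections}.

By Lemma~\ref{lem:end}, we may choose $\ell\ge0$ so that $G'=G+\dv_Z(p)+\ell H$ satisfies $W_{G'}\subseteq U(pR)$. Write $G'=\sum_ik_i'E_i$, and pass from $G$ to $G'$ by adding one component at a time. Lemma~\ref{lem:step} gives $b(\sigma)W_G\subseteq W_{G'}$ for
\begin{equation}\label{eq:b}
b(s)=\prod_i\ \prod_{k_i\le k<k_i'}(a_is+k).
\end{equation}
In each factor, $k>ca_i$. The factor is therefore a nonzero constant if $a_i=0$, and otherwise its root $-k/a_i$ is less than $-c$.
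\end{proof}

\section{Roots via integration by parts}\label{sec:integral}

We next show that the failure of integrability at $\lambda(g)$ forces a root.

\begin{proposition}\label{prop:root}
Let $g\in R$ be nonzero, let $\lambda=\lambda(g)$, and let $\fb$ be an ideal contained in $\mI{\lambda}$. If $b\in\cc[s]$ satisfies $b(\sigma)g\delta\in U(\fb)$, then $b(-\lambda)=0$.
\end{proposition}

\begin{proof}
By \eqref{eq:U}, we can write
\begin{equation}\label{eq:fe}
b(\sigma)ge^h=\sum_{\beta,\nu}\p_\bfx^\beta\bigl(v_{\beta\nu}\bfy^\nu e^h\bigr),
\qquad v_{\beta\nu}\in\fb\,\fa^{|\nu|},
\end{equation}
where the sum is finite. For $s\in\cc$, put $[s]_k=s(s-1)\cdots(s-k+1)$. Define a linear map $T_s$ from $M_\bff$ to the smooth functions on $\{|\bff|\ne0\}$ by
\[
T_s(v\bfy^\nu e^h)=[s]_{|\nu|}\;v\,\overline{\bff}^{\,\nu}\,|\bff|^{2(s-|\nu|)}.
\]
Since $\p_{x_i}\overline{f_j}=0$ and $[s]_{k+1}=(s-k)[s]_k$, the map $T_s$ commutes with each $\p_{x_i}$. Moreover, multiplying $v\bfy^\nu e^h$ by $h$ multiplies its image by $s-|\nu|$, so $T_s\sigma=sT_s$ by \eqref{eq:sigma}.

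Apply $T_s$ to \eqref{eq:fe}. When $\operatorname{Re}s$ is large, the functions involved extend by zero to $X$ with as many continuous derivatives as we need. Choose a smooth, compactly supported $\chi\ge0$ that equals $1$ near a point at which $|g|^2|\bff|^{-2\lambda}$ is not locally integrable. Multiply by $\chi\overline g$ and integrate by parts, using $\p_{x_i}\overline g=0$. For large $\operatorname{Re}s$, this gives
\begin{equation}\label{eq:int}
b(s)\int_X\chi\,|g|^2|\bff|^{2s}
=\sum_{\beta,\nu}(-1)^{|\beta|}[s]_{|\nu|}
\int_X(\p_\bfx^\beta\chi)\,\overline g\,v_{\beta\nu}\,\overline{\bff}^{\,\nu}|\bff|^{2(s-|\nu|)} .
\end{equation}

Let $p_1,\dots,p_N$ generate $\fb$. The inequalities in \eqref{eq:mult} are strict, so these generators lie in $\mI{\lambda+\epsilon}$ for some $\epsilon$ with $0<\epsilon<\lambda$. Let $s$ range over a bounded subset of $\{\operatorname{Re}s\ge-\lambda\}$. On the support of $\chi$, each integrand on the right of \eqref{eq:int} is then bounded by a constant times
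\[
\Bigl(|g|\,|\bff|^{-(\lambda-\epsilon)}\Bigr)\cdot
\Bigl(\sum_{j=1}^N|p_j|\,|\bff|^{-(\lambda+\epsilon)}\Bigr).
\]
Both factors are locally square integrable, so their product is locally integrable.

The right side of \eqref{eq:int} is thus holomorphic for $\operatorname{Re}s>-\lambda$. So is the left side, by the definition of $\lambda$, and hence the two agree on this half-plane. As $s$ decreases to $-\lambda$ through real values, the right side stays bounded. The integral on the left tends to infinity, by Fatou's lemma and the choice of $\chi$. Therefore $b(-\lambda)=0$.
\end{proof}

\section{Multiplier ideals}\label{sec:mult}

\subsection{Membership and jumping coefficients}
The two propositions give the two implications of the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $g\in\mI{c}$. Take $p=f_1^m$, so that $U(pR)\subseteq U(\fa^m)$. By Proposition~\ref{prop:exist}, $b^{(m)}_{\bff,g}$ divides a nonzero polynomial whose roots are rational and less than $-c$. This is the forward implication. The case $c=0$ applies to every $g$ and proves the first assertion.

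Suppose that $g\notin\mI{c}$. Then $\lambda(g)\le c<m+\lct(\bff)$, so $\fa^m\subseteq\mI{\lambda(g)}$ by \eqref{eq:shift}. By Proposition~\ref{prop:root}, $\lambda(g)$ is a root of $b^{(m)}_{\bff,g}(-s)$, and this root is not greater than $c$.
\end{proof}

Multiplying a functional equation for $1$ by $g$ shows that
\begin{equation}\label{eq:divides}
b^{(m)}_{\bff,g}\ \text{ divides }\ b^{(m)}_{\bff,1}.
\end{equation}
We now recover \cite[Corollary~2]{BMS}, which is \cite[Proposition~4.10]{BL}, together with \cite[Corollary~5.8]{BL}.

\begin{cor}\label{cor:jump}
\leavevmode
\begin{enumerate}
\item For $g\ne0$, the polynomial $b_{\bff,g}(-s)$ is nonzero, its roots are rational, and the smallest is $\lambda(g)$. Thus, for every $c\ge0$, we have $g\in\mI{c}$ if and only if all of these roots exceed $c$.
\item Every jumping coefficient less than $m+\lct(\bff)$ is a root of $b^{(m)}_{\bff,1}(-s)$, and the smallest root is $\lct(\bff)$.
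\end{enumerate}
\end{cor}

\begin{proof}
For (1), apply Proposition~\ref{prop:exist} with $p=gf_1$ and each $c\in[0,\lambda(g))$. It shows that $b_{\bff,g}(-s)$ is nonzero, with rational roots that are at least $\lambda(g)$. By \eqref{eq:shift}, Proposition~\ref{prop:root} applies to $\fb=g\fa$, so $\lambda(g)$ is a root.

For (2), write the jumping coefficient as $\lambda(g)$. It is a root of $b^{(m)}_{\bff,g}(-s)$ by the preceding proof, and hence of $b^{(m)}_{\bff,1}(-s)$ by \eqref{eq:divides}. Theorem~\ref{thm:main} for $g=1$ excludes roots less than $\lct(\bff)$.
\end{proof}

\subsection{Generators}
Let $I_\bff$ be the left ideal of $D_Y$ generated by the operators
\[
t_j-f_j\quad(1\le j\le r)\qquad\text{and}\qquad
\p_{x_i}+\sum_j\frac{\p f_j}{\p x_i}\p_{t_j}\quad(1\le i\le n),
\]
and let $I_\bff^*$ be the left ideal generated by its homogeneous elements. The algorithms in \cite{Sh,BL} use Gr\"obner bases to compute
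\[
J_\bff(m)=(I_\bff^*+D_Y\fa^m)\cap R[\sigma].
\]
They then extract the multiplier ideal by one of the following formulas.

\begin{theorem}\label{thm:gens}
Let $0\le c<m+\lct(\bff)$.
\begin{enumerate}
\item Let $b'$ be the product, with multiplicities, of the factors $s+\alpha$ of $b^{(m)}_{\bff,1}$ with $\alpha>c$. Then
\[
\mI{c}=\bigl(J_\bff(m):b'(\sigma)\bigr)\cap R .
\]
\item Let $J_\bff(m)=\bigcap_i\fq_i$ be a primary decomposition. Each $\fq_i\cap\cc[\sigma]$ is generated by a positive power of $\sigma+c_i$ for some $c_i\in\bQ$, and
\[
\mI{c}=\bigcap_{i\,:\,c_i\le c}(\fq_i\cap R),
\]
where an empty intersection means $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
The generators of $I_\bff$ kill $\delta$. Induction on the total degree in $\bft$ and $\p_\bfx$ gives $D_Y=R[\p_\bft]+I_\bff$. Since $\delta$ is a free generator over $R[\p_\bft]$, the ideal $I_\bff$ is the full annihilator of $\delta$.

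The left ideal $I_\bff^*+D_Y\fa^m$ is graded, and its part of degree $0$ is $(I_\bff\cap D_0)+D_0\fa^m$. Hence $P\in R[\sigma]$ lies in $J_\bff(m)$ if and only if $P\delta\in U(\fa^m)$. In particular, for $b\in\cc[s]$,
\begin{equation}\label{eq:J}
b(\sigma)g\in J_\bff(m)\iff b^{(m)}_{\bff,g}\text{ divides }b.
\end{equation}
By Theorem~\ref{thm:main} and \eqref{eq:divides}, we have $g\in\mI{c}$ if and only if $b^{(m)}_{\bff,g}$ divides $b'$. This proves (1).

The primary ideal $\fq_i\cap\cc[\sigma]$ contains $b^{(m)}_{\bff,1}(\sigma)$, so it has the stated form. The ideal $(\fq_i:g)\cap\cc[\sigma]$ is the unit ideal if $g\in\fq_i$, and otherwise it is generated by a positive power of $\sigma+c_i$. By \eqref{eq:J}, the roots of $b^{(m)}_{\bff,g}(-s)$ are therefore the $c_i$ for which $g\notin\fq_i$. Now (2) follows from Theorem~\ref{thm:main}.
\end{proof}

The ideal in (1) is the one that \cite[Algorithm~5.11]{BL} computes by syzygies. Part (2) is \cite[Theorem~5.10]{BL}, where the inequality under the intersection is misprinted as $\ge$; see Example~\ref{ex:max}.

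\section{Examples}\label{sec:examples}

The factors in \eqref{eq:b} can be seen by hand in two small cases.

\begin{example}\label{ex:max}
Let $\bff=x_1,\dots,x_n$. A monomial $g$ of degree $k$ has $\lambda(g)=n+k$, and
\[
(\sigma+n+k)\,ge^h=\sum_i\p_{x_i}(x_ig\,e^h).
\]
This identity is Cartan's formula for the Euler vector field, which plays the role of $\tau$ in Lemma~\ref{lem:step} on the blowup of the origin. Iterating it and using Corollary~\ref{cor:jump}, we find
\[
b^{(m)}_{\bff,1}(s)=(s+n)(s+n+1)\cdots(s+n+m-1).
\]
If $k=m$, then $b^{(m)}_{\bff,g}=1$, although $g\notin\mI{n+m}$. So Theorem~\ref{thm:main} does not extend to $c=m+\lct(\bff)$.

For $m=1$, the ideal $J_\bff(1)$ is proper and contains the maximal ideal $\langle\bfx,\sigma+n\rangle$, so the two are equal. Theorem~\ref{thm:gens}(2) gives $\mI{c}=R$ for $c<n$ and $\mI{c}=\langle\bfx\rangle$ for $n\le c<n+1$. The reversed inequality would give $\langle\bfx\rangle$ for $c<n$.
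\end{example}

\begin{example}
The polynomial $p$ in Proposition~\ref{prop:exist} may vanish away from the zeros of $\bff$. Take $n=r=1$, $f=x$, $p=x-1$, and $c=0$. We may use $Z=X$, $E=\{0\}+\{1\}$, and $H=0$. The only step from $G$ to $G'$ adds the point $1$, where $a_i=0$ and $k=1$. Thus \eqref{eq:b} gives $b=1$ and predicts that $\delta\in U(pR)$. Indeed,
\[
(x\p_x-\sigma-1)\bigl((x-1)e^{xy}\bigr)=e^{xy}.
\]
\end{example}

\begin{thebibliography}{99}

\bibitem{BL} C.~Berkesch and A.~Leykin, \emph{Algorithms for Bernstein--Sato polynomials and multiplier ideals}, Proceedings of ISSAC 2010; arXiv:1002.1475. Numbering follows the arXiv version.

\bibitem{Be} I.~N. Bernstein, \emph{The analytic continuation of generalized functions with respect to a parameter}, Funct. Anal. Appl. \textbf{6} (1972), 273--285.

\bibitem{BMS} N.~Budur, M.~Musta\c{t}\u{a}, and M.~Saito, \emph{Bernstein--Sato polynomials of arbitrary varieties}, Compos. Math. \textbf{142} (2006), 779--797.

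\bibitem{BS} N.~Budur and M.~Saito, \emph{Multiplier ideals, $V$-filtration, and spectrum}, J. Algebraic Geom. \textbf{14} (2005), 269--282.

\bibitem{CDM} Q.~Chen, B.~Dirks, and M.~Musta\c{t}\u{a}, \emph{An introduction to $V$-filtrations}, arXiv:2402.07816.

\bibitem{CM} Q.~Chen and M.~Musta\c{t}\u{a}, \emph{A birational description of the minimal exponent}, arXiv:2502.07233.

\bibitem{De} P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem{DM} B.~Dirks and M.~Musta\c{t}\u{a}, \emph{Upper bounds for roots of $B$-functions, following Kashiwara and Lichtin}, Publ. Res. Inst. Math. Sci. \textbf{58} (2022); arXiv:2003.03842.

\bibitem{ELSV} L.~Ein, R.~Lazarsfeld, K.~E. Smith, and D.~Varolin, \emph{Jumping coefficients of multiplier ideals}, Duke Math. J. \textbf{123} (2004), 469--506.

\bibitem{EV} H.~Esnault and E.~Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar 20, Birkh\"auser, 1992.

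\bibitem{Ha} R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Math. 52, Springer, 1977.

\bibitem{Ka} M.~Kashiwara, \emph{$B$-functions and holonomic systems. Rationality of roots of $B$-functions}, Invent. Math. \textbf{38} (1976/77), 33--53.

\bibitem{Ka2} M.~Kashiwara, \emph{Vanishing cycle sheaves and holonomic systems of differential equations}, in Algebraic geometry (Tokyo/Kyoto, 1982), Lecture Notes in Math. 1016, Springer, 1983, 134--142.

\bibitem{Ko} J.~Koll\'ar, \emph{Singularities of pairs}, in Algebraic geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. 62, Amer. Math. Soc., 1997, 221--287.

\bibitem{La} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem{Lee} J.~Lee, \emph{Estimates for roots of Bernstein--Sato polynomials via log resolutions by orbifolds}, arXiv:2608.14885.

\bibitem{Li} B.~Lichtin, \emph{Poles of $|f(z,w)|^{2s}$ and roots of the $B$-function}, Ark. Mat. \textbf{27} (1989), 283--304.

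\bibitem{Ma} B.~Malgrange, \emph{Polyn\^omes de Bernstein--Sato et cohomologie \'evanescente}, Ast\'erisque \textbf{101--102} (1983), 243--267.

\bibitem{Mu} M.~Musta\c{t}\u{a}, \emph{Bernstein--Sato polynomials for general ideals vs.\ principal ideals}, Proc. Amer. Math. Soc. \textbf{150} (2022); arXiv:1906.03086.

\bibitem{Sh} T.~Shibuta, \emph{Algorithms for computing multiplier ideals}, J. Pure Appl. Algebra \textbf{215} (2011); arXiv:0807.4302. Numbering is as quoted in \cite{BL}.

\end{thebibliography}

\end{document}
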